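# A short proof that the combinatorial Mandelbrot set is a quotient of the space of geolaminations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blokh, Oversteegen, Ptacek and Timorin proved that the closure of the space of quadratic invariant laminations, modulo minor equivalence, is homeomorphic to the boundary of the combinatorial Mandelbrot set. Their proof classifies all limit geolaminations. We give an elementary proof that needs no classification and no theory of gaps. It uses itineraries for a partition of the circle into four arcs, a closing lemma, and compactness. A separate argument shows that the equivalence classes are finite.

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R/\mathbb Z$ be the boundary of the unit disk. Put $\sigma(x)=2x$ and $x^*=x+\frac12$. Arcs are positively oriented. A chord $xy$ may be degenerate. Its length $|xy|$ is the distance from $x$ to $y$ in $\mathbb T$, and its image is the chord from $\sigma x$ to $\sigma y$. Thus
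$$|\sigma\ell|=\min(2|\ell|,\,1-2|\ell|).\tag{1}$$
Two chords *cross* if their ends alternate. A chord *lies in* an arc if both its ends do.

A *lamination* is a closed equivalence relation on $\mathbb T$ whose classes are finite and have disjoint convex hulls. It is *invariant* if $\sigma$ maps each class $g$ onto a class, and $\sigma|_g$ extends to an orientation-preserving covering of $\mathbb T$ under which $g$ is the full preimage of $\sigma g$.

A *geolamination* is a closed set of pairwise non-crossing chords, called *leaves*, that includes all points of $\mathbb T$. The edges of the hulls of the classes of an invariant lamination, together with the points of $\mathbb T$, form a *q-geolamination*. Let $X$ be the closure of the set of q-geolaminations in the Hausdorff metric on sets of chords. (In [BOPT] a geolamination is identified with the union of its leaves. This identification is continuous, so by compactness it gives the same topology.)

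The statement of the theorem rests on two standard facts about Thurston's *invariant geolaminations* [Th, BMOV].

**(B1)** $X$ is a compact space of invariant geolaminations. In an invariant geolamination $L$, images of leaves are leaves. The longest leaves, called *majors*, form a pair $M,M^*$ of length at least $1/3$, with $M=M^*$ if $M$ is a diameter. Their common image is the *minor* $m(L)$. The only exception is the trivial geolamination, whose leaves are all points; its minor is $0$ by convention.

**(B2)** The minors of invariant geolaminations are exactly the points of $\mathbb T$ and the edges of the hulls of the classes of a lamination, called $\mathrm{QML}$.

*Minor equivalence* is the equivalence relation on $X$ generated by $m(L)\cap m(L')\neq\emptyset$. Let $\psi(L)$ be the QML-class of the ends of $m(L)$.

**Theorem 1** ([BOPT, Theorem 3.10]). *The map $\psi:X\to\mathbb T/\mathrm{QML}$ is continuous and onto, and its fibres are the minor equivalence classes. Hence the partition into these classes is upper semicontinuous, and the quotient is homeomorphic to $\mathbb T/\mathrm{QML}$.*

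Thurston showed that each QML-class carries the minor of exactly one q-geolamination ([Th]; see also [BOT1, Introduction] and [BOT3, §2.1]). As in [BOPT], it follows that each minor equivalence class contains exactly one q-geolamination. So the quotient topologizes the set of quadratic topological polynomials.

### Previous work and what is new

The only proof of Theorem 1 that I know is the original one. It develops a rigidity theory for periodic leaves, gaps and cones of limit geolaminations [BOPT, §2]. It then classifies the elements of $X$ case by case [BOPT, Theorem 3.8], using Thurston's existence, uniqueness and approximation results for minors. The sequel [BOT1] builds on this work. Other treatments of QML include [La, BK, BOT2, BBS].

The proof given here is new. It starts from the observation that only the set $m(X)$ matters, and that this set is closed. It therefore suffices to construct laminations with periodic minors, and to join the ends of any minor by a finite chain of limits of periodic minors. Both steps are proved from scratch. **Sections 2–4 prove Theorem 1 completely, and assume only (B1) and (B2), which are needed to state it.** The classification in [BOPT] is bypassed, not reproved.

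It is also shown in [BOPT] that the minor equivalence classes are finite. Section 5 proves this in a stronger form, again without the classification.

Several of the ideas are old. The length estimate (2) underlies Thurston's Central Strip Lemma. Describing laminations by itineraries follows Bandt and Keller [BK]. Density of periodic minors is classical (see [La] and [BBS, Lemma 4.16]), although we do not assume it. The pullback in Lemma 4 is modelled on first returns to "nice" intervals in real dynamics [Ma].

## 2. Four arcs

Let $V=(a,b)$ be an open arc with $0<|V|\le 1/3$. Its preimage consists of two open arcs $B_0,B_1$ of length $|V|/2$. The rest of the circle consists of two closed arcs of length $(1-|V|)/2$, which we call the *$A$-arcs* of $V$. The map $\sigma$ sends each $B_i$ onto $V$ and each $A$-arc onto $\mathbb T\setminus V$, injectively and preserving cyclic order.

For chords that each lie in one of the four arcs, we have
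$$|\sigma\ell|\ge\min(2|\ell|,\,|V|),\tag{2}$$
$$\text{if $\ell$ and $\ell'$ cross, then they lie in the same arc, and $\sigma\ell$ and $\sigma\ell'$ cross.}\tag{3}$$
Write $x\approx y$ if, for every $n\ge0$, the points $\sigma^nx$ and $\sigma^ny$ lie in the same one of the four arcs. Then $\sigma$ maps each $\approx$-class injectively into a class, preserving cyclic order.

**Lemma 1.** *The $\approx$-classes are finite and have disjoint convex hulls.*

*Proof.* By (2), a high iterate sends any $N$ distinct equivalent points to points at mutual distance at least $|V|$. So $N\le1/|V|$. If $x\approx y$, $z\approx w$, and $xy$ crosses $zw$, then repeated use of (3) gives $x\approx z$. ∎

Call the arc $V$, and the chord $ab$, **good** if $\sigma^n(ab)$ lies in an $A$-arc of $V$ for every $n\ge0$. Call them **periodic** if $a$ and $b$ are both periodic.

**Lemma 2.** *Let $L$ be an invariant geolamination with non-degenerate minor $m$, and let $V$ be the shorter open arc cut off by $m$. Then every leaf satisfies (2), and every leaf of length at least $|V|$ lies in an $A$-arc. In particular, $m$ is good.*

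*Proof.* We have $|V|=1-2|M|\le1/3$, and the majors join the ends of the $A$-arcs. No leaf is longer than $M$, so (1) gives (2).

A leaf does not cross the majors, so it lies in an $A$-arc or has both ends in $\overline B_0\cup\overline B_1$. If it lies in one $\overline B_i$, it is shorter than $|V|$. A chord from $\overline B_0$ to $\overline B_1$ is either a major or longer than $M$. This proves the second claim. By (2), all images of $m$ have length at least $|V|$, so $m$ is good. ∎

**Lemma 3.** *Every periodic good chord $ab$ is the minor of a q-geolamination.*

*Proof.* We show that $\approx$ is an invariant lamination with minor $ab$. Choose $n\ge1$ such that $F=\sigma^n$ fixes $a$ and $b$.

*Each class is contained in $V$ or disjoint from $V$.* For classes other than that of $a$ and $b$, this follows from Lemma 1. Suppose that $y\in V$ and $y\approx a$. Since $F$ preserves the cyclic order of $a,y,b$, we have $Fy\in V$. But $\sigma^{n-1}y$ lies in an $A$-arc, so $Fy\notin V$, a contradiction.

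*Invariance.* It follows that the preimage of a class splits into two sets, each contained in one of the four arcs and mapped bijectively onto that class. By the definition of $\approx$, each of these sets is a class. So $\sigma$ maps every class bijectively onto a class, preserving cyclic order.

*Closedness.* Let $x_k\approx y_k$, $x_k\to x$ and $y_k\to y$. It suffices to show that $x$ and $y$ lie in the same arc, since the argument then applies to their images. We may assume that $x\ne y$ and that all $x_k,y_k$ lie in one arc. If this is an $A$-arc, it is closed and we are done.

Otherwise $u_k=\sigma x_k$ and $v_k=\sigma y_k$ lie in $V$ and have distinct limits $u,v$. We must show that $u,v\in V$. Suppose, say, that $u\in\{a,b\}$, and fix $j$ with $2^{nj}|uv|>|V|$. The map $F^j$ fixes $u$ and is locally increasing, so $F^ju_k\in V$ for large $k$. The equivalent point $F^jv_k$ then also lies in $V$. Thus $|F^j(u_kv_k)|<|V|$ for large $k$, contradicting (2).

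*The minor.* The ends of an $A$-arc are equivalent, because they map to $a$ and $b$. Their class lies in that arc, so they are joined by a leaf. No leaf is longer, and this leaf maps to $ab$. ∎

## 3. A closing lemma

**Lemma 4.** *Let $V=(a,b)$ be good and not periodic, and let $C$ be the $\approx$-class of $a$ and $b$. If $y<y'$ are consecutive points of the finite set $C\cap[a,b]$, then $yy'$ is a limit of periodic good chords.*

*Proof.* No positive iterate maps a point of $C$ to $a$ or $b$. Otherwise it would permute the finite set $C$, and $V$ would be periodic. So neither $a$ nor $b$ is periodic, and each $\sigma^jC$ lies in the *interior* of an $A$-arc, which we denote by $A^j$.

Fix $y<p<q<y'$. A point $z\in[p,q]$ is not in $C$, so there is a first time $k(z)$ with $\sigma^{k(z)}z\notin A^{k(z)}$. The $A$-arcs are closed, so by compactness $k(\cdot)$ is bounded on $[p,q]$. Let $k$ be its maximum, attained at $z$. Note that $k\ge k(p)\to\infty$ as $p\to y$.

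*Step 1: pull back $B_0$ and $B_1$.* We construct pairs of disjoint open arcs $J_j,J'_j$ for $j=k,k-1,\dots,0$ such that:

- (a) $(J_k,J'_k)=(B_0,B_1)$, and for $j<k$ the arcs $J_j,J'_j$ lie in $A^j$ and map onto $J_{j+1},J'_{j+1}$;
- (b) the component $I_j$ of $\mathbb T\setminus(J_j\cup J'_j)$ that contains $\sigma^jy$ does not contain $\sigma^jz$.

For $j=k$ this holds with $I_k=A^k$. Suppose the arcs have been constructed down to $j$.

The set $C$ misses $J_j\cup J'_j$, because its orbit misses $B_0\cup B_1$. Also, no chord with ends in $C$ crosses a chord from $J_j$ to $J'_j$. Otherwise, by (3), after $k-j$ steps a chord lying in an $A$-arc would cross a chord from $B_0$ to $B_1$. Hence
$$C\text{ lies in one component of }\mathbb T\setminus(J_j\cup J'_j).\tag{4}$$
As $a,b\in C$, the set $J_j\cup J'_j$ is contained in $V$ or disjoint from $V$.

If $j\ge1$, both $\sigma^jy$ and $\sigma^jz$ lie in the arc $\sigma A^{j-1}=\mathbb T\setminus V$, so (b) excludes the first alternative. We can therefore pull $J_j,J'_j$ back by the order-preserving homeomorphism $\sigma:A^{j-1}\to\mathbb T\setminus V$. This gives (a) and (b) for $j-1$.

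*Step 2: locate $J_0$ and $J'_0$.* The arc $(s,t)=\mathbb T\setminus I_0$ begins with one of $J_0,J'_0$ and ends with the other. It contains $z$ by (b), and it misses $y$ and $y'$ by (4). So $(s,t)\subset(y,y')\subset V$.

For $j<k$ we have $\sigma^js,\sigma^jt\in A^j$. Cyclic order is preserved at each step, so $\sigma^ks$ and $\sigma^kt$ are the ends of $I_k=A^k$. By the maximality of $k$, neither $s$ nor $t$ lies in $[p,q]$. Therefore
$$y\le s<p<q<t\le y'.$$

*Step 3: close up.* The map $\sigma^{k+1}$ sends each of $J_0,J'_0\subset V$ affinely onto $V$. So it has fixed points $x\in\overline{J_0}$ and $x'\in\overline{J'_0}$. They are interior to these arcs, since $a$ and $b$ are not periodic. Let $V'\subset V$ be the open arc between $x$ and $x'$.

Each $A$-arc of $V$ is contained in an $A$-arc of $V'$. Hence $\sigma^j(xx')$ lies in an $A$-arc of $V'$ for $j<k$. The remaining chord $\sigma^k(xx')$ is a preimage of $xx'$ that joins $B_0$ to $B_1$. Of the four preimages of $xx'$, one lies in $B_0$, one lies in $B_1$, and the other two join the ends of the $A$-arcs of $V'$. So $\sigma^k(xx')$ also lies in an $A$-arc of $V'$.

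Thus $xx'$ is periodic and good. Its ends are within $2^{-k}$ of $s$ and $t$. Now let $p\to y$ and $q\to y'$. ∎

The next lemma is needed only for surjectivity.

**Lemma 5.** *The ends of good chords are dense in $\mathbb T$.*

*Proof.* Let $\theta\in(0,1)$ be a dyadic rational, with $\sigma^r\theta=0$. The two preimages of $\theta$ cut $\mathbb T$ into open half-circles $H\ni0$ and $H'$.

Let $K$ be the set of points whose whole orbit stays in $\overline{H'}$. It is compact and forward invariant, and it is non-empty because $\sigma\overline{H'}=\mathbb T$. It contains no dyadic rational, so $K\subset H'$. Choose $x\in K$, and let $\ell_0$ be the chord from $x$ to $\sigma x\neq x$.

Apply to $\ell_0$ repeatedly the inverse branch $t\mapsto t/2$ from $(\theta-1,\theta)$ to $H$. This gives chords $\ell_k\to0$, lying in $H$ for $k\ge1$. Choose chords $e_k\to\theta$ with $\sigma^re_k=\ell_k$.

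The set $K$, the ends of all the $\ell_k$, and the points $\sigma\theta,\dots,\sigma^r\theta=0$ together form a compact set that misses $\theta$. Choose a short open arc $N\ni\theta$ whose closure misses this set. For large $k$:

- $e_k$ lies in $N$, while no $\sigma^je_k$ with $j\ge1$ has an end in $N$;
- every $\sigma^je_k$ with $j\ge0$ lies in $H$ or in $H'$ (for $j<r$, because it is close to $\sigma^j\theta\notin\sigma^{-1}\theta$).

So every $\sigma^je_k$ lies in an $A$-arc of $N$, hence in an $A$-arc of the subarc of $N$ cut off by $e_k$. Thus $e_k$ is good. ∎

## 4. Proof of Theorem 1

If $L_k\to L$ in $X$, the longest leaves of $L_k$ accumulate only on longest leaves of $L$. The trivial geolamination is isolated, by (B1). So $m$ is continuous on $X$. Consequently $\psi$ is continuous and $m(X)$ is closed.

By Lemma 3, $m(X)$ contains all periodic good chords, and hence all their limits. With Lemma 4 this gives:

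$(\ast)$ *The ends of every good chord are joined by a finite chain of chords from $m(X)$.*

By $(\ast)$ and Lemma 5, the compact set $\psi(X)$ is dense in $\mathbb T/\mathrm{QML}$. So $\psi$ is onto.

Minors that meet lie in the hull of one QML-class, so $\psi$ is constant on minor equivalence classes. Conversely, let $\psi(L)=\psi(L')$. An end of $m(L)$ is joined to an end of $m(L')$ by a finite, possibly empty, chain of edges of this QML-class. The edges are non-degenerate minors by (B2), so they are good by Lemma 2. By $(\ast)$, each can be replaced by a finite chain from $m(X)$. Hence $L$ and $L'$ are minor equivalent.

Finally, a continuous surjection from a compact space to a Hausdorff space is closed. So its fibres form an upper semicontinuous partition, and it induces a homeomorphism from the quotient. ∎

The same proof applies to any compact space of invariant geolaminations that contains those constructed in Lemma 3.

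## 5. Complement: the classes are finite

Nothing above depends on this section. Call a geolamination $L$ *symmetric* if $\sigma L=L=L^*$ as sets of chords. This is sibling invariance [BMOV] in degree two.

**Theorem 2.** *Only finitely many symmetric geolaminations have a given minor.*

Elements of $X$ are symmetric [BMOV, Theorem 3.21]. So Theorem 2 and (B2) show that the minor equivalence classes are finite. Theorem 2 also covers geolaminations outside $X$.

A *gap* is the closure of a component of the complement of the leaves in the disk. Its *vertices* are its points on $\mathbb T$, and its image is the convex hull of their images. We use three classical facts, versions of which are also used in [BOPT].

- **(F1)** [BMOV] Symmetric geolaminations are invariant in Thurston's sense. In particular, a gap maps to a leaf or a gap. In the latter case the boundary map is a positively oriented composition of a monotone map and a covering.
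- **(F2)** [Th, §§II.5–II.6] Every gap of an invariant geolamination eventually maps to a leaf or a periodic gap. The return map of a periodic gap with finitely many vertices permutes them transitively.
- **(F3)** (Poincaré) A continuous monotone circle map of degree one is either monotonically semiconjugate to an irrational rotation or has periodic orbits. In the latter case these have a common period, and every orbit converges to one of them.

**Lemma 6.** *Let $L'\subset L$ be symmetric. Let $G$ be a periodic gap of $L'$ with infinitely many vertices, no image of which has the centre of the disk in its interior. Suppose that a leaf $\ell\subset G$ of $L$ never maps to a point. Then some image $G'$ of $G$ has as an edge a diameter with periodic image. Moreover, $G'$ has finitely many periodic vertices, and some image of $\ell$ joins two of them.*

*Proof.* Each image of $G$ lies in a closed half-disk, so the return map $F$ of $\partial G$ is monotone of degree one. Suppose that it is semiconjugate to an irrational rotation. If the semiconjugacy separates the ends of $\ell$, some $F^j\ell$ crosses $\ell$. If not, the chords $F^j\ell$ have their ends in pairwise disjoint arcs of $\partial G$. Their lengths then tend to $0$, and since $F$ expands, $\ell$ eventually maps to a point. Both are impossible.

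So every vertex converges to a periodic orbit and, by expansion, lands on it. The periodic vertices have a common period, so there are finitely many. Hence some image $G'$ of $G$ has a non-periodic vertex $u$ with $\sigma u$ periodic. The periodic preimage $u^*$ of $\sigma u$ is an image of $u$ under an iterate of the return map, so it is also a vertex of $G'$. As $G'$ lies in a half-disk, $uu^*$ is an edge. ∎

Call a family of non-trivial symmetric geolaminations with a common minor *coherent* if, for any two members, $\ell\in L_1$ and $\sigma\ell\in L_2$ imply $\ell\in L_2$.

**Lemma 7.** *A coherent family is finite.*

*Proof.* By coherence, the intersection $L'$ of the family is symmetric. It contains the common majors. Let $L$ be a member and let $\ell\in L\setminus L'$. By coherence, no image of $\ell$ is in $L'$. So these images are diagonals of successive images of a gap of $L'$. By (F2), one of these gaps, $G$, is periodic.

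The gap $G$ has infinitely many vertices. Otherwise an iterate would shift its vertices by one place, and so move a diagonal to a crossing one.

No image of $G$ has the centre in its interior. Such a gap would lie between two distinct majors, whereas by Lemma 2 all late images of $\ell$ would lie in $A$-arcs.

At most two gaps of $L'$ border a diameter. So by Lemma 6, $\ell$ eventually maps into a finite set $\Pi$ of chords that depends only on $L'$. By coherence, $L$ is determined by $L\cap\Pi$. ∎

*Proof of Theorem 2.* We cover the non-trivial symmetric geolaminations with minor $m$ by finitely many coherent families.

For a non-degenerate chord $e$, let $R(e)$ be the inscribed rectangle whose sides are the four preimages of $e$. Suppose that coherence fails, so that $\ell\in L_1\setminus L_2$ and $e=\sigma\ell\in L_2$. Then $e$ is non-degenerate, and every side of $R(e)$ belongs to $L_1\cup L_2$.

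*Case 1: $m$ is non-degenerate.* The rectangle $R(e)$ lies between the majors and has no side longer than them. As in Lemma 2, two of its sides are the majors, so $e=m$. Two coherent families therefore suffice, according to whether the short sides of $R(m)$ are leaves.

Now let $m$ be a point $\theta$, with major $D=cc^*$. A non-degenerate chord that does not end at $\theta$ has exactly two preimages not crossing $D$. If the chord is a leaf, both of these are leaves. Hence the geolaminations with a given set $\Gamma$ of leaves at $c$ form a coherent family.

*Case 2: $\theta$ is not periodic.* No iterated pullback of $D$ ends at $\theta$, so these pullbacks are the same in every $L$ with minor $\theta$. Their closure, with the points of $\mathbb T$, is a symmetric geolamination $L'$.

Let $Y$ be the set of $y\ne\theta$ such that $\theta y$ is a leaf of some such $L$. No pullback of $D$ meets the interior of the convex hull of $Y\cup\{\theta\}$, since it would cross some $\theta y$. If $Y$ were infinite, this hull would lie in a gap of $L'$ with infinitely many vertices, which is eventually periodic by (F2). The leaves $\theta y$ never map to points, because $\theta$ is not periodic. Lemma 6 would then make $\theta$ periodic. So $Y$ is finite, and there are finitely many possible sets $\Gamma$.

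*Case 3: $\theta$ has period $n$.* Let $c$ be the periodic end of $D$, and put $F=\sigma^n$. Distinct inscribed rectangles have crossing sides. So the geolaminations containing all sides of a given rectangle form a coherent family. Set aside the finitely many such families with rectangle $R(e_0)$, where $F$ fixes both ends of $e_0$. For any remaining $L$, put
$$Y=\{y\in(c,c+1):cy\in L\}.$$
It remains to show that there are finitely many possible sets $Y$.

If $vy$ and $vz$ are leaves other than $D$ with $v<y<z<v+1$, then $\sigma v<\sigma y\le\sigma z<\sigma v+1$. This is clear when $y$ and $z$ are on the same side of $v^*$. Otherwise it holds because $vy$ does not cross $v^*z^*$. Since $\sigma^jc\notin D$ for $0<j<n$, the map $F:Y\setminus\{c^*\}\to Y$ is non-decreasing.

So the orbit of $y\in Y$ is monotone until it reaches $c^*$. If it never does, it converges to a fixed point $y_0$ and, by expansion, lands on it. In that case $y=y_0$. Otherwise, just before they merged, the images of $cy$ and $cy_0$ would be adjacent sides of a rectangle $R(e_0)$, and by symmetry $L$ would have been set aside.

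Thus $Y$ consists of fixed points of $F$ and of the sets $Y_k=\{y\in Y:F^ky=c^*\}$, $k\ge0$. For $k\ge1$, the set $Y_k$ determines $Y_{k+1}$. To see this, take $y'\in Y_k$ and pull the leaf $cy'$ back $n$ times along the orbit of $c$. The first $n-1$ steps are forced, because neither end is $\theta$. In the last step the two candidates end on opposite sides of $c^*$, and monotonicity selects the side containing $y'$.

So $Y$ is determined by its fixed points and by $Y_1$. Both are subsets of finite sets that do not depend on $L$. ∎
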